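\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[table]{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\cellcolor{blue!25}}
\newcommand{\p}[1]{\cellcolor{black!25}#1}

\title{Undecidability of Tromino Completion from Two Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The MIT--ULB CompGeom Group showed that it is co-RE-complete to decide
  whether a periodic partial tiling by L trominoes, or by I trominoes,
  extends to a tiling of the plane, and that the same question in a strip is
  PSPACE-complete. We give a short proof of both statements for both
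  trominoes. It passes from Wang tiles to trominoes through one intermediate
  problem, in which tokens travel along parallel lanes and meet two kinds of
  gates. The main gate is a crossover that jams when both of its lanes are
  occupied. The proof needs no satisfiability problems, planarization, graph
  drawing, or computer verification: the gates are checked by counting
  modulo~$3$.
\end{abstract}

\section{Introduction}

A \defn{tromino} consists of three edge-connected cells of the square grid.
Up to rotation there are two, the bent \defn{L} and the straight \defn{I}.
A \defn{preplacement} is a set of disjoint copies of one tromino, and a
\defn{completion} is a tiling by that tromino that contains all of them.
We study the following problem in \defn{2D}, where the space to be tiled is
$\Z^2$, and in \defn{1.5D}, where it is a strip $\Z\times\{0,\dots,h-1\}$.

\begin{problem}[Periodic Tromino Completion]
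  Given a preplacement that is periodic in each unbounded direction,
  does it have a completion?
\end{problem}

\noindent
Tiles lie on the grid and may be rotated. The input lists the period vectors
and, cell by cell, one fundamental domain.

Tiling a \emph{finite} region is NP-complete for the I tromino \cite{BNRR95}
and for the L tromino \cite{MR01}. Other proofs appear in
\cite{HIN17,MIT25}, and the MIT Hardness Group \cite{MIT26} recently
simplified them using planar graph orientation. Completion asks more of a
reduction, because the cells \emph{outside} the gadgets must be tiled too.
The MIT--ULB CompGeom Group \cite{MIT25} determined its complexity:

\begin{theorem}[\cite{MIT25}]\label{thm:main}
  For each of the L and I trominoes, Periodic Tromino Completion is
  co-RE-complete in 2D and PSPACE-complete in 1.5D.
\end{theorem}

To our knowledge, theirs is the only earlier proof. It reduces Wang tiling to
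periodic CNF SAT, and then in turn to 3SAT, 3SAT-3, and Planar 3SAT-3.
It develops orthogonal drawings of periodic graphs to lay out the formula.
Finally it assembles, for each tromino, equality, negation, plug, filler,
duplicator, and clause gadgets that were found and verified by computer.

\subsection{Our Results: A Shorter Proof}

We reprove Theorem~\ref{thm:main} in full. Apart from textbook facts, we rely
only on Berger's theorem on Wang tiles. There are three ideas.

\begin{enumerate}
\item \textbf{A crossover that jams is enough} (Section~\ref{sec:circuits}).
  We record a choice among $n$ Wang tiles by one token on one of $n$ parallel
  lanes. These lanes can be permuted by crossovers that never see two tokens.
  Between two such groups of lanes, the same crossover forbids a pair of
  choices. All gates act on adjacent lanes, so there is nothing to draw.
\item \textbf{For I, the gates are made of rectangles}
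  (Section~\ref{sec:I}). One identity between two adjacent columns controls
  how tokens pass through any open rectangle of width~$3$. Six rectangles
  make a crossover.
\item \textbf{For L, the crossover is a $2\times3$ rectangle}
  (Section~\ref{sec:L}), attached to the lanes by four short wires. A token
  cannot stay in its lane because its entrance and its exit would need the
  same cell.
\end{enumerate}

In both constructions we start from a tiling of the whole plane and remove
tiles, so the space between gadgets is filled from the outset. We also
recover two related results of \cite{MIT25}, on periodic subsets and on
aperiodic completions (Section~\ref{sec:completion}). We do not revisit its
results on finite preplacements, dominoes, or larger polyominoes.

\subsection{Related Techniques}

Counting areas and colors modulo $3$ goes back to Golomb \cite{Gol54}.
Sending a bit by letting a tile protrude one cell is the usual signal in
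tromino reductions. In particular, our L wires are of the kind used in
\cite{MR01,HIN17,MIT25}, and the appearance of three tokens of different
colors in our I crossover parallels the trichromatic vertex of \cite{MIT25}.
Gadgets that serve only one of two signals also have precedents: the XOR
crossover for pushing blocks \cite{DDO00}, and the partial switch of Moore
and Robson \cite{MR01}, which rejects two true inputs. What we add is the
direct reduction to two gates, and their realization by preplaced trominoes.

\section{Periodic Problems and Reductions}

\subsection{Wang Tiling}

A \defn{Wang tile} is a unit square with a color on each side. In a tiling,
translated copies are placed on the grid so that touching sides agree.

\begin{theorem}[Berger \cite{Ber66}]\label{thm:berger}
  Whether a given finite set of Wang tiles can tile $\Z^2$ is a
  co-RE-complete problem. Moreover, some finite set tiles $\Z^2$ but has no
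  tiling invariant under a nonzero translation.
\end{theorem}

For 1.5D we need the analogous fact about strips. Statements of this type are
well known \cite{Orl81,DLS01}. We include a proof, using the same restarting
counter as \cite{MIT25}, where it is traced to Fortnow.

\begin{lemma}\label{lem:strip}
  Given Wang tiles and an integer $m$ in unary, it is PSPACE-hard to decide
  whether they tile $\Z\times\{0,\dots,m-1\}$, with no condition on the
  boundary colors.
\end{lemma}

\begin{proof}
  Take a deterministic polynomial-space machine $M$ and an input. Choose a
  polynomially large $m$ such that $M$ uses at most $m$ cells and halts in
  fewer than $2^m$ steps. A word of length $m$ can store a configuration of
  $M$ alongside an $m$-bit counter. Allow two kinds of transition between
  words. A \defn{step} advances $M$ and increments the counter without
  overflow. A \defn{restart} replaces an accepting configuration by the
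  initial one and sets the counter to $0$.

  If $M$ accepts, repeating its computation gives a bi-infinite sequence of
  transitions. Conversely, in any such sequence the counter forces restarts
  to recur, and between two consecutive restarts lies an accepting
  computation on the given input.

  A nondeterministic automaton of polynomial size recognizes transitions by
  reading the two words in parallel. It remembers its position in
  $\{0,\dots,m\}$, the kind of transition, the carry, and the local move of
  the head. Keep only initial states at position $0$ and only accepting
  states at position $m$. For each move of the automaton, make a Wang tile
  with the two letters on its west and east sides and the old and new states
  on its south and north sides. A column of $m$ matching tiles must go from
  position $0$ to position $m$, so such columns describe exactly the
  transitions.
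\end{proof}

\subsection{Periodic Token Circuits}\label{sec:circuits}

A \defn{token circuit} has horizontal \defn{lanes}, indexed by $\Z$ in 2D and
by a finite interval in 1.5D. From left to right, the lanes pass through a
bi-infinite sequence of \defn{layers}, separated by \defn{cuts}. Each layer
has \defn{gates} on disjoint pairs of adjacent lanes. A \defn{run} gives every
lane a bit at every cut, where $1$ means that a \defn{token} is present. It
must obey the following rules, in which $(u,v)$ lists the lower lane first.

\begin{enumerate}
\item A lane with no gate keeps its bit.
\item A \defn{switch} keeps $(u,v)$, except that it may also turn $(1,0)$
  into $(0,1)$.
\item A \defn{crossing} turns $(u,v)$ into $(v,u)$, and does not accept
  $(1,1)$.
\item A \defn{pin} prescribes the bit of one lane at one cut.
\end{enumerate}

The circuit is \defn{periodic} if its gates and pins repeat horizontally and,
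in 2D, also vertically.

\begin{lemma}\label{lem:circuit}
  Deciding whether a periodic token circuit has a run is co-RE-hard in 2D and
  PSPACE-hard in 1.5D.
\end{lemma}

\begin{proof}
  We reduce from Theorem~\ref{thm:berger} and Lemma~\ref{lem:strip}. Call the
  Wang tiles $1,\dots,n$, where we may assume $n\ge2$. Divide the lanes into
  consecutive blocks of $n$, called \defn{registers}, and number the lanes of
  each register $1,\dots,n$ upward. A register \defn{holds} $t$ if it has
  exactly one token and that token is on lane $t$. We build two instructions,
  using a new layer for each listed gate.

  \textbf{Reset} acts on one register:
  \begin{enumerate}
  \item Apply switches to $(1,2),(2,3),\dots,(n-1,n)$.
  \item Pin lane $n$ to $1$ and the other lanes to $0$.
  \item Apply crossings to $(n-1,n),\dots,(2,3),(1,2)$.
  \item Apply switches to $(1,2),(2,3),\dots,(n-1,n)$.
  \end{enumerate}
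  Gates preserve the number of tokens, so the pins force exactly one token
  throughout. That token can climb from any lane to lane $n$, is carried to
  lane $1$, and can then climb to any lane. Thus a reset replaces the value
  held by an arbitrary value.

  \textbf{Forbid $(t,t')$} acts on a register and the one above it. Use
  crossings inside each register to bring lane $t$ of the lower one to its
  top and lane $t'$ of the upper one to its bottom. Cross these two lanes.
  Then apply all of these crossings again in reverse order. The swaps cancel,
  so every bit is restored. If both registers hold values, only the two
  middle crossings can receive two tokens, and they do so exactly when the
  values are $t$ and $t'$. Thus the instruction rejects this one pair of
  values and leaves every other pair unchanged.

  One horizontal period of the circuit is the following program. Each
  instruction is performed for all $y$ in parallel.
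  \begin{enumerate}
  \item[(a)] Reset register $2y$.
  \item[(b)] On registers $(2y,2y+1)$, forbid each $(t,t')$ with
    $\mathrm{west}(t)\ne\mathrm{east}(t')$.
  \item[(c)] Reset register $2y+1$.
  \item[(d)] On registers $(2y,2y+1)$, forbid each $(t,t')$ with $t\ne t'$.
  \item[(e)] On registers $(2y+1,2y+2)$, forbid each $(t,t')$ with
    $\mathrm{north}(t)\ne\mathrm{south}(t')$.
  \end{enumerate}
  In 1.5D, keep registers $0,\dots,2m-1$ and omit (e) for $y=m-1$. A period
  has $O(n^3)$ layers.

  Consider a run. Each instruction preserves the number of tokens in each
  register, and each register is reset, so between instructions every
  register holds a value. Let $\tau(x,y)$ be the value of register $2y$ after
  (a) in period $x$. By (d), register $2y+1$ holds a copy of $\tau(x,y)$ until
  its next reset. Hence (e) says that $\tau(x,y)$ matches $\tau(x,y+1)$, and
  (b) in the next period says that $\tau(x,y)$ matches $\tau(x+1,y)$. So
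  $\tau$ is a Wang tiling. Conversely, given a Wang tiling $\tau$, choosing
  $\tau(x,y)$ at both resets (a) and (c) of period $x$ gives a run.
\end{proof}

\section{Tiling Hardness}

Both reductions follow one plan. We fix a \defn{background} tiling of the
plane, divided into vertical \defn{slabs}. We remove some of its tiles,
calling their cells \defn{open}, and preplace the rest. (The L crossing also
rearranges a few tiles.) A layer becomes a fixed number of slabs. Its first
and last slabs are \defn{plain}, meaning open only along the lanes. A token
becomes a tile that protrudes exactly one cell into the slab on its right.

To pin a lane to $1$, we preplace the token at that cut. To pin it to $0$, we
preplace the background tile just right of the cut that the token would
overlap. It remains to check two things about each layer: in every completion
the tokens at its cuts obey rules 1--3, and every behavior allowed by those
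rules can be tiled. Our tilings use the background tile in a plain slab
whenever the lane is empty, so they respect the pins.

\subsection{I Tromino}\label{sec:I}

Slab $k$ consists of columns $3k,3k+1,3k+2$, and the background has one
horizontal bar in each row of each slab. A token entering slab $k$ is a bar
on columns $3k-2,3k-1,3k$. Its row must be open in both slabs that it meets.
The \defn{color} of a row, or of a token in it, is the row number
modulo~$3$. A \defn{window} is a maximal interval of open rows in one slab;
all of our windows are finite.

\begin{lemma}\label{lem:window}
  Let $X$ and $Y$ be the sets of rows in which tokens enter and leave a
  window.
  \begin{enumerate}
  \item[(a)] In any completion, the number of tokens leaving minus the number
    entering is the same for all three colors. If $y\in X\cap Y$, this also
    holds for the part of the window above row $y$.
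  \item[(b)] The rest of the window can be tiled if $X=Y$, if one token alone
    moves to another row of its color, or if one of $X,Y$ is empty and the
    other has the form $\{y,y+4,y+8\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $P$ and $Q$ be the sets of rows of the window covered by vertical
  bars in its first and second column, respectively. When do the first two
  cells of a row belong to different tiles? Looking at the first cell, exactly
  when the row is in $X$ or in $P$. Looking at the second, exactly when it is
  in $Y$ or in $Q$. Therefore
  \[ X\sqcup P \;=\; Y\sqcup Q. \]
  A vertical bar stays in its window and has one row of each color, which
  proves the first claim. If $y\in X\cap Y$, then $y\notin P\cup Q$. None of
  these bars meets row $y$, so the same count applies above it.

  (b) If $X=Y$, put background bars in the rows without tokens. In the other
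  cases, let $J$ be the smallest interval containing $X\cup Y$. Both
  $J\setminus X$ and $J\setminus Y$ split into triples of consecutive rows.
  Put vertical bars on $J\setminus X$ in the first column and on
  $J\setminus Y$ in the other two columns. Put background bars outside $J$.
\end{proof}

In particular, if some color can neither enter nor leave a window, then each
color is conserved there. A window of one row simply passes its bit along.

\begin{lemma}\label{lem:I}
  From a periodic token circuit we can compute, in polynomial time, a
  periodic preplacement of I trominoes in the same dimension that has a
  completion if and only if the circuit has a run.
\end{lemma}

\begin{proof}
  Call row $4j$ \defn{track} $j$. It has color $j\bmod3$, and no two tracks
  are adjacent rows. Lane $i$ is track $6i$. In 1.5D, the strip extends from
  the lowest lane to the highest. A layer has $13$ slabs, and a lane with no
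  gate is open in all of them.

  We describe the gates on the lanes at tracks $0$ and $6$. In the sequences
  below, a set stands for a slab in which just those tracks are open. An arrow
  labeled $[i,j]$ stands for a slab with a window consisting of all rows from
  track $i$ to track $j$. In that slab we also open the tracks outside $[i,j]$
  that occur in the two neighboring sets; they pass their bits along.

  \textbf{Switch.} Use
  \[ \{0,6\}\xrightarrow{[0,3]}\{0,3,6\}\xrightarrow{[3,6]}\{0,6\}, \]
  followed by plain slabs. Only color $0$ occurs, so tokens are conserved. The
  first window lets a token on track $0$ stay or move to track $3$. The second
  accepts at most one token, from track $3$ or $6$, and sends it to track $6$.
  Lemma~\ref{lem:window}(b) realizes all of these options, so this is a
  switch.

  \textbf{Crossing.} Use the following sequence, shown in Figure~\ref{fig:I}:
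  \begin{align*}
    \{0,6\}&\xrightarrow{[3,6]}\{0,3\}
            \xrightarrow{[4,6]}\{0,3,4,5,6\}
            \xrightarrow{[1,4]}\{0,1,3,5,6\}\\
           &\xrightarrow{[2,5]}\{0,1,2,3,6\}
            \xrightarrow{[0,2]}\{3,6\}
            \xrightarrow{[0,3]}\{0,6\}.
  \end{align*}

  \begin{figure}[ht]
    \centering
    $\begin{array}{c|ccccccccccccc}
      \text{track}
        &   &[3,6]&  &[4,6]&  &[1,4]&  &[2,5]&  &[0,2]&  &[0,3]& \\ \hline
      6 & v & \W &   & \W & w & -  & w & -  & w & -  & w & -  & w \\
      5 &   & \W &   & \W & w & -  & w & \W &   &    &   &    &   \\
      4 &   & \W &   & \W & w & \W &   & \W &   &    &   &    &   \\
      3 &   & \W & v & -  & v & \W & v & \W & v & -  & v & \W &   \\
      2 &   &    &   &    &   & \W &   & \W & w & \W &   & \W &   \\
      1 &   &    &   &    &   & \W & w & -  & w & \W &   & \W &   \\
      0 & u & -  & u & -  & u & -  & u & -  & u & \W &   & \W & v
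    \end{array}$
    \caption{The I crossing, with one column per slab. The six windows are
      shaded. Letters give the bits on open tracks, dashes are open tracks
      that bypass a window, and blank entries are preplaced.}
    \label{fig:I}
  \end{figure}

  Suppose that $(u,v)$ enters. We apply Lemma~\ref{lem:window}(a) to each
  window in turn.
  \begin{enumerate}
  \item Window $[3,6]$ moves $v$ to track $3$.
  \item Window $[4,6]$ has no entrance and one exit of each color. So tracks
    $4,5,6$ receive a common bit $w$.
  \item Window $[1,4]$ misses color $2$. So it keeps $v$ on track $3$ and
    moves $w$ from track $4$ to track $1$. If $v=1$, consider the part above
    track $3$. It has one entrance and no exit, so $w=0$.
  \item Window $[2,5]$ misses color $1$. So it keeps $v$ on track $3$ and
    moves $w$ from track $5$ to track $2$.
  \item Window $[0,2]$ has no exit and one entrance of each color. These carry
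    $u,w,w$, so $w=u$.
  \item Window $[0,3]$ moves $v$ to track $0$.
  \end{enumerate}
  The output is therefore $(v,u)$, and $(u,v)\ne(1,1)$. Conversely, if
  $(u,v)\ne(1,1)$, set $w=u$ and place tokens as in Figure~\ref{fig:I}. Every
  window then falls under Lemma~\ref{lem:window}(b).
\end{proof}

\subsection{L Tromino}\label{sec:L}

Slab $k$ now consists of columns $2k,2k+1$. Divide it into $2\times3$
\defn{bricks} whose bottom rows are the multiples of $3$. Relative to its
lower left cell, the background splits each brick into the \defn{lower tile}
$\{(0,0),(1,0),(1,1)\}$ and the \defn{upper tile} $\{(0,1),(0,2),(1,2)\}$.
Lane $i$ is row $6i$. A plain slab has the lower tile open in each brick
whose bottom row is a lane. We call the cell $(1,1)$ of such a tile its
\defn{tooth}.

When a plain slab is followed by another, the only open neighbor of a tooth
is the cell below it. The tooth is therefore covered either by the lower tile
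or by $\{(1,1),(1,0),(2,0)\}$, which is our token. Hence tokens are the only
tiles that can cross a cut. Each has two cells to the left of the cut and one
to the right.

A \defn{chain} is an alternating sequence of single cells and dominoes in
which each domino forms an L with the cell before it, and also with the cell
after it. A lane is an example. An empty chain is tiled by joining each domino
to the preceding cell. If a token takes the first cell, we instead join each
domino to the following cell, and the token passes through.

\begin{figure}[ht]
  \centering
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{c|cc|}
    \multicolumn{3}{c}{Switch}\\ \cline{2-3}
    8 & \p a & \p a \\
    7 & \p a & B2   \\
    6 & B1   & B2   \\
    5 & A8   & A8   \\
    4 & A7   & A6   \\
    3 & A5   & A6   \\
    2 & A4   & A4   \\
    1 & A3   & A2   \\
    0 & A1   & A2   \\ \cline{2-3}
    \multicolumn{1}{c}{} & 0 & \multicolumn{1}{c}{1}
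  \end{tabular}
  \qquad\qquad
  \begin{tabular}{c|cccccccc|}
    \multicolumn{9}{c}{Crossing}\\ \cline{2-9}
    8 & \p b & \p b & \p c & \p c & D2   & D3   & \p m & \p m \\
    7 & \p b & B2   & \p c & D1   & D2   & D4   & D4   & \p m \\
    6 & B1   & B2   & $*$  & $*$  & \p h & \p h & D5   & D6   \\
    5 & \p a & \p a & $*$  & $*$  & \p h & \p g & \p k & D6   \\
    4 & \p a & A6   & $*$  & $*$  & \p g & \p g & \p k & \p k \\
    3 & A5   & A6   & \p d & C1   & C2   & C3   & \p j & \p j \\
    2 & A4   & A4   & \p d & \p d & C2   & C4   & C4   & \p j \\
    1 & A3   & A2   & \p e & \p f & \p f & \p i & C5   & C6   \\
    0 & A1   & A2   & \p e & \p e & \p f & \p i & \p i & C6   \\ \cline{2-9}
    \multicolumn{1}{c}{} & 0 & 1 & 2 & 3 & 4 & 5 & 6 & \multicolumn{1}{c}{7}
  \end{tabular}
  \caption{The L gates, for lanes in rows $0$ and $6$. Each lowercase letter
    marks one preplaced tile, and all other cells are open. A capital letter
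    names a chain, whose single cells (odd) and dominoes (even) are numbered
    in order. Stars mark the core.}
  \label{fig:L}
\end{figure}

\begin{lemma}\label{lem:L}
  From a periodic token circuit we can compute, in polynomial time, a
  periodic preplacement of L trominoes in the same dimension that has a
  completion if and only if the circuit has a run.
\end{lemma}

\begin{proof}
  In 1.5D with lanes $0,\dots,N-1$, the strip has rows $0,\dots,6N-1$. A layer
  has six slabs. Start with all of them plain, and for each gate substitute
  the corresponding rectangle of Figure~\ref{fig:L}, beginning at the second
  slab. Each rectangle replaces whole bricks, and its open cells touch no
  other lane or gate.

  Within a layer, the open cells belonging to one gate, or to one lane without
  a gate, have area divisible by $3$. If $a$ tokens enter them and $b$ tokens
  leave, then $a+2b\equiv0\pmod3$. As $a,b\le2$, we get $a=b$: tokens are
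  conserved. This settles lanes without a gate, which are chains.

  \textbf{Switch.} Every tooth of the upper lane still has just one open
  neighbor, so a token entering that lane leaves on it. Together with
  conservation, this allows only the behaviors of a switch. To keep both bits,
  put back the three upper and lower tiles that the gate removed between the
  lanes. To move a token up, pass it along chain A, whose last domino takes
  the cell B1.

  \textbf{Crossing.} The open cells form a $2\times3$ \defn{core} and four
  chains A, B, C, D. Extend each chain to its cut by adding the three open
  cells of the adjacent plain slab, and call the result an \defn{arm}. Each
  arm has area divisible by $3$ and touches no other arm. It touches the core
  along a single unit edge, so it shares at most one tile with the core.

  A token entering A covers one cell of that arm. By area, the shared tile
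  exists and has two cells in the arm. Its third cell is then $(2,4)$.
  Likewise, a token entering B forces a shared tile whose only core cell is
  $(2,6)$.

  A token leaving C covers two cells of that arm. By area, the shared tile
  exists and has one cell in the arm. Being an L, it is
  $\{(3,3),(3,4),(2,4)\}$. Likewise, a token leaving D forces
  $\{(3,7),(3,6),(2,6)\}$.

  Thus tokens cannot both enter and leave on the lower lane, since they would
  compete for $(2,4)$. On the upper lane they would compete for $(2,6)$. By
  conservation, a lone token changes lanes, and two tokens are impossible.

  Conversely, with no token, the chains are empty and the core is tiled as a
  brick. For one token, pass it along A and D, or along B and C, using the
  shared tiles above. The remainder of the core is $\{(2,5),(3,5),(3,4)\}$ or
  $\{(2,5),(3,5),(3,6)\}$, respectively, and each is an L.
\end{proof}

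\subsection{Tromino Completion}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textbf{Hardness} follows from Lemma~\ref{lem:circuit} together with
  Lemma~\ref{lem:I} or Lemma~\ref{lem:L}.

  \textbf{Membership in co-RE.} By K\H{o}nig's lemma, a completion exists if
  and only if, for every $r$, the preplacement can be extended by disjoint
  tiles to cover $[-r,r]^2$. Each $r$ is a finite check, so the instances
  without a completion can be enumerated.

  \textbf{Membership in PSPACE.} Let $p\ge2$ be a horizontal period, and slice
  the strip by a vertical line every $p$ columns. A \defn{state} is a set of
  disjoint tiles crossing such a line; it has polynomial size. One state can
  follow another if the two are compatible with each other and with the
  preplacement, and the remaining cells between the lines can be tiled. This
  condition is in NP. A completion exists exactly when this finite directed
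  graph has a bi-infinite walk, that is, when it has a cycle. We can guess a
  cycle one state at a time in polynomial space, and Savitch's theorem removes
  the nondeterminism.
\end{proof}

\begin{corollary}
  For each of the L and I trominoes, tiling a given periodic set of cells is
  co-RE-complete in 2D and PSPACE-complete in 1.5D.
\end{corollary}

\begin{proof}
  For hardness, take the cells that our preplacement leaves uncovered. The
  membership arguments above depend only on the set of uncovered cells.
\end{proof}

\begin{corollary}
  For each of the L and I trominoes, some periodic preplacement in 2D has a
  completion, but has none that is invariant under a nonzero translation.
\end{corollary}

\begin{proof}
  Apply the reduction to the aperiodic tile set of Theorem~\ref{thm:berger}.
  If a completion had a nonzero period, some multiple of it would shift the
  circuit by whole periods. The Wang tiling $\tau$ read from the tokens would
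  then have a nonzero period too.
\end{proof}

\end{document}
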